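# Charge, orbital and spin ordering in half-doped manganese oxides: proof of the CE-type ground state at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the two-orbital double exchange Hamiltonian with static Jahn-Teller distortions and on-site repulsion $U$, we rigorously determine the ground states of half-doped manganites at strong electron-lattice coupling. No charge, orbital or spin pattern is assumed. First, we prove that in a sharp window of the superexchange, and for $U$ below an explicit threshold, the only ground states on the square and cubic lattices are the CE states, including their charge stacking along the $c$ axis. Second, we prove that straight C-type chains replace them above the threshold. The purely Jahn-Teller model lies exactly on the threshold, and there the CE state wins at eighth order in the hopping.

---

The manganites R$_{1-x}$A$_x$MnO$_3$, known for their colossal magnetoresistance [1], often become charge ordered (CO) insulators at $x=1/2$. The Mn$^{3+}$ and Mn$^{4+}$ ions then form a checkerboard in each plane, and the occupied orbitals alternate between $3x^2-r^2$ and $3y^2-r^2$. The spins form ferromagnetic (FM) zigzag chains with antiferromagnetic (AFM) coupling between them. Successive planes repeat the charges and reverse the spins. This is the CE structure of Wollan and Koehler [2] and Goodenough [3].

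Lee and Min [4] described the CO state as a lattice of small polarons. From a mean field decoupling of the single-band double exchange (DE), they argued that the CO induces an alternating exchange which favors zigzag chains. They did not evaluate this exchange or compare the resulting state with its competitors, and they noted that orbital order should be included.

Later work showed that orbital degeneracy makes a zigzag chain a band insulator with a lower energy than a straight chain [5–7]. Yunoki, Hotta and Dagotto [8] found the CE state in Monte Carlo simulations of small clusters with Jahn-Teller (JT) phonons, and traced the charge stacking to the superexchange. Mean field, numerical and variational studies support this picture [9–11], and a fourth-order selection of the orbitals was noted for strong intersite repulsion [12]. The role of $U$ is disputed. Reference [9] argues that it changes little, whereas Shen [13] found that in the model without phonons it makes straight chains lower in energy. These results rest on small clusters, decouplings or selected trial states. To our knowledge, the CE state has not been proved to be the ground state of a microscopic DE model.

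In this paper we give such a proof for strongly coupled polarons. The energy is minimized over all lattice distortions, all core spin configurations (including noncoplanar ones) and all many-electron wave functions, uniformly in the system size. The general strategy, a convergent expansion whose remainder is charged to defects, comes from work on the Falicov-Kimball and static Holstein models [14]. Here the spins and orbitals are continuous and the electrons interact, so further estimates are needed.

We take a periodic square or cubic lattice ($d=2,3$) with $N=L^d$ sites, where $L\ge12$ is a multiple of 4. The Hamiltonian is that of Ref. [9] without intersite repulsion,

$$
\begin{aligned}
{\cal H}={}&-t\sum_{i,a}\left(\Omega_{i,i+a}\,c^\dagger_{ia}c_{i+a,a}+{\rm h.c.}\right)+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j+U\sum_i n_{i1}n_{i2}\\
&+\lambda\sum_i\left(Q_{1i}n_i+Q_{2i}\tau^x_i+Q_{3i}\tau^z_i\right)+\frac12\sum_i\left(\beta Q_{1i}^2+Q_{2i}^2+Q_{3i}^2\right).
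\end{aligned}\tag{1}
$$

Here $c_{i1},c_{i2}$ annihilate spinless electrons in the $x^2-y^2$ and $3z^2-r^2$ orbitals, and $\tau_i^{x,z}=c_i^\dagger\sigma^{x,z}c_i$. The orbital that hops along axis $a$ is $c_{ia}=u_a\cdot(c_{i1},c_{i2})$, with $u_{x,y}=(\pm\sqrt3/2,-1/2)$ and $u_z=(0,1)$.

The core spins are classical unit vectors and the Hund coupling is infinite. Thus $\Omega_{ij}=\langle{\bf S}_i|{\bf S}_j\rangle$ is the overlap of spin-1/2 coherent states, and on a bond $b=\langle ij\rangle$ we write $\xi_b=|\Omega_{ij}|^2=\cos^2(\theta_{ij}/2)$. The distortions are classical, with $1<\beta\le\infty$. The value $\beta=\infty$ means that the breathing mode $Q_1$ is frozen at zero. We define

$$
\Delta=\lambda^2(1+1/\beta),\qquad \epsilon=t/\Delta,\qquad g=2J\Delta/t^2 .\tag{2}
$$

A *CE state* is the pattern of Fig. 1, or an image of it under lattice symmetries and global spin rotations. A *C state* consists of parallel straight FM lines, with neighboring lines antiparallel. Mn$^{3+}$ and Mn$^{4+}$ alternate along each line, with either phase, and the occupied orbitals point along the line. In both cases the distortions take unique optimal values, constructed below.

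$$
\begin{array}{cccc}
X\!\downarrow&\circ\!\downarrow&Y\!\uparrow&\circ\!\downarrow\\
\circ\!\uparrow&Y\!\downarrow&\circ\!\uparrow&X\!\uparrow\\
Y\!\uparrow&\circ\!\downarrow&X\!\downarrow&\circ\!\downarrow\\
\circ\!\uparrow&X\!\uparrow&\circ\!\uparrow&Y\!\downarrow
\end{array}
$$

*FIG. 1. The CE pattern, repeated periodically. $X$ and $Y$ are Mn$^{3+}$ sites with orbitals $u_x$ and $u_y$, and $\circ$ is Mn$^{4+}$. For $d=3$, adjacent planes have equal charges and orbitals and opposite spins.*

Our result is the following. **Fix $\beta$, $U/\Delta\ge0$ and $1/2<g<1$. There is an $\epsilon_0>0$, independent of $L$, such that for $0<\epsilon<\epsilon_0$ and $N/2$ electrons:**

**(A) If $U<2\Delta/\beta$, or if $U=0$ and $\beta=\infty$, the ground states of Eq. (1) are exactly the CE states.**

**(B) If $U>2\Delta/\beta$, the ground states are exactly the C states.**

From now on $\Delta=1$, and $c,C$ denote positive constants that depend only on $\beta,U,g$.

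We begin by showing that the carriers are small polarons. Let $\gamma=(\beta-1)/(\beta+1)\in(0,1]$. The distortion at site $i$ acts as the real symmetric matrix $h_i=\lambda(Q_{1i}+Q_{2i}\sigma^x+Q_{3i}\sigma^z)$. If $h$ has eigenvalues $e_1\le e_2$, its elastic energy is the positive definite quadratic form

$$
W(h)=\frac{(e_1+e_2)^2}{4(1-\gamma)}+\frac{(e_1-e_2)^2}{4(1+\gamma)} .
$$

For $\gamma=1$, $h$ is traceless and the first term is absent. For any real symmetric $\varrho$,

$$
\min_h\,[W(h)+{\rm Tr}\,h\varrho]=-W^*(\varrho),\qquad W^*(\varrho)=\tfrac12{\rm Tr}\,\varrho^2-\gamma\det\varrho .\tag{3}
$$

The superexchange equals $g\epsilon^2\sum_b\xi_b-dNJ$, and we drop the constant.

Let $G$ be the lowest eigenvalue of ${\cal H}-\mu\sum_in_i$ on the whole Fock space, where $\mu=-1/2+O(\epsilon^2)$ will be fixed later. As a function of the classical variables, $G$ is continuous and diverges at large $Q$. It therefore has minimizers, and we consider any one of them.

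Removing the hopping around site $i$ changes $G$ by at most $2d\epsilon$. Comparison with $h_i=0$ then shows that the energy of the isolated site is at most $4d\epsilon$. This energy is the smallest of three values:

- With no electron it is $W(h_i)$.
- With one electron it is $W(h_i-h_i^0)-1/2-\mu$, where $h_i^0$ has the eigenvectors of $h_i$ and eigenvalues $-1,\gamma$.
- With two electrons it is at least $\gamma+U-O(\epsilon^2)$, which is too large.

Every site is therefore either a *hole*, with $h_i=\delta_i$, or an *electron*, with $h_i=h_i^0+\delta_i$, and $\|\delta_i\|\le C\sqrt\epsilon$. Let $N_e$ be the number of electron sites, and let $f_i$ be the real unit vector of the lower orbital at such a site. There we use the eigenbasis of $h_i$, in which $\delta_i$ is diagonal.

To expand the energy, write the electronic Hamiltonian as $H_0+H_1$. The part $H_0$ contains the $h_i^0$, $U$ and $\mu$. It has a unique product ground state $|0\rangle$ of energy $E_0$, and every excited site costs at least $1/3$. The part $H_1=\sum_\nu z_\nu B_\nu$ contains the hopping and the $\delta_i$. Each $B_\nu$ is a bilinear $c^\dagger c$ on a site or a bond, and at most 52 of them touch a site. We claim that for complex $|z_\nu|\le r$, with $r$ an absolute constant, the eigenvalue $E$ of smallest real part is simple and

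$$
E-E_0=\sum_m a_m z^m,\qquad |a_m|\le C^{|m|}.\tag{4}
$$

Moreover, only monomials that are *connected* on the lattice and *balanced* occur. Balanced means that each orbital is entered as often as it is left.

The proof is a fermionic version of the Kirkwood-Thomas method [15]. Let $X$ denote a nonempty set of sites with an excited occupation state chosen at each. Let $A_X$ be the product of the corresponding operators $|{\rm excited}\rangle\langle{\rm ground}|$, and $|X\rangle=A_X|0\rangle$. Then $[H_0,A_X]=E_XA_X$ with $E_X\ge|X|/3$. An $A_X$ of even fermion parity commutes with every $A_Y$, since their product vanishes when they overlap.

With $A=\sum_{X\,\rm even}y_XA_X$, the vector $e^A|0\rangle$ is an eigenvector if

$$
E_Xy_X=-\langle X|e^{-A}H_1e^A|0\rangle ,\tag{5}
$$

and its eigenvalue is $E=E_0+\langle0|e^{-A}H_1e^A|0\rangle$. We use the norm $\eta=\max_i\sum_{X\ni i}E_X|y_X|$.

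In the commutator expansion of $e^{-A}B_\nu e^A$, only sets $X$ that meet $B_\nu$ appear, and their total weight $\sum|y_X|$ is at most $6\eta$. A $k$-fold commutator applied to $|0\rangle$ gives at most $2^k$ signed basis vectors. Their excited sites lie in $B_\nu$ or in one of the $k$ sets. Summing over these two possibilities, the map defined by Eq. (5) has norm at most $52r(1+6\eta)e^{12\eta}$.

Choose $r$ so that this bound is at most $1/4$ for $\eta\le1$. By Cauchy's estimate the map is then a contraction on $\eta\le1/2$. Its fixed point is analytic in $z$, and $|E-E_0|\le e^{12}\sum_\nu|z_\nu|$.

The operator $\tilde H=e^{-A}(H_0+H_1)e^A-E$ annihilates $|0\rangle$. For $Y$ of either parity,

$$
\tilde H|Y\rangle=E_Y|Y\rangle+\sum_\nu z_\nu\,[e^{-A}B_\nu e^A,A_Y]\,|0\rangle .
$$

Only the $B_\nu$ that meet $Y$ contribute, so the sum has $\ell^1$ norm at most $104\,re^{12}|Y|\le E_Y/2$. By Gershgorin's theorem, all other eigenvalues of $\tilde H$ have real part at least $1/6$. Thus $E$ is the required eigenvalue.

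To bound $a_m$, set to zero all $z_\nu$ absent from $m$ and apply Cauchy's estimate. The energy is additive over disconnected parts, which gives connectedness. It is invariant under a phase rotation of each orbital, which gives balance. This proves Eq. (4). Since at most $C^k$ connected monomials of degree $k$ touch a given site, all sums below converge uniformly in $L$.

For our Hamiltonian the ground state is thus nondegenerate and has $N_e$ particles, because it overlaps $|0\rangle$. The $a_m$ do not depend on $\mu$. Therefore

$$
G=-(\tfrac12+\mu)N_e+g\epsilon^2\sum_b\xi_b+\sum_iW(\delta_i)+\Phi ,\tag{6}
$$

where $\Phi$ is the sum of the monomials that contain hopping.

Consider first the part of $\Phi$ with two hops and no factor $\delta$. It equals $-\epsilon^2\sum_b\xi_bw_b$. Put $p_{ia}=(f_i\cdot u_a)^2$. For a bond along $a$, we have $w_b=0$ between two holes and $w_b=p_{ia}$ between electron $i$ and a hole. Between two electrons,

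$$
w_b=\vartheta\,[\,p_{ia}(1-p_{ja})+p_{ja}(1-p_{ia})\,],\qquad \vartheta=\frac1{1+\gamma+U}<1 .
$$

Call a lattice direction that maximizes $p_{ia}$ the *axis* of electron $i$, and write this maximum as $1-s_i$. Let $\Gamma$ be the set of bonds that join an electron to a hole along the axis of that electron. Let $\xi^*_b$ be the indicator of $\Gamma$, and $k_i$ the number of bonds of $\Gamma$ at site $i$. We show that

$$
\sum_b\xi_b(g-w_b)\ge-2(1-g)N_e+cD,\qquad D=\sum_{\rm electrons}(s_i+2-k_i)+\sum_b|\xi_b-\xi_b^*| .\tag{7}
$$

Assign each bond that touches an electron to its electron end with the larger $p_{ia}$, breaking ties arbitrarily. Let $\zeta_b=1$ if $w_b>g$ and $\zeta_b=0$ otherwise. Then

$$
\sum_b\xi_b(g-w_b)+2(1-g)N_e=\sum_i\chi_i+\sum_b|g-w_b|\,|\xi_b-\zeta_b| ,
$$

where $\chi_i=2(1-g)-\sum_b(w_b-g)_+$, summed over the bonds assigned to $i$.

The bracket in $w_b$ is at most $\max(p_{ia},p_{ja},1/2)$. Also $p_{ix}+p_{iy}+p_{iz}=3/2$, so at most two of these overlaps exceed $g$. If two lattice directions have $p_{ia}>g$, then $\chi_i\ge2(1-g)-2(3/2-2g)=2g-1$. Otherwise only the two bonds along the axis can reduce $\chi_i$. Each of them leaves at least $\min(1-g,s_i)$, and at least $\min(1-g,1-\vartheta)$ if it is not in $\Gamma$. In every case $\chi_i\ge c(s_i+2-k_i)$.

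Call an electron sharp if $k_i=2$ and $s_i\le\min(\sin^215^\circ,(1-g)/2)$. If an electron end of $b$ is not sharp, then $|\xi_b-\xi_b^*|\le1\le C\chi_i$. If all its electron ends are sharp, then $w_b\ge(1+g)/2$ for $b\in\Gamma$ and $w_b\le1/2$ for $b\notin\Gamma$. In that case $\zeta_b=\xi_b^*$ and $|g-w_b|\ge c$. This proves Eq. (7).

Next we show that canting and orbital rotation cannot gain enough from the higher orders. Keeping the $\delta_i$ fixed, turn each $f_i$ onto the orbital $u_a$ of its axis and replace each $\Omega_b$ by $\xi_b^*$. This defines an auxiliary Hamiltonian, which need not be realizable by spins. Let $\Phi_\Gamma$ be its value of $\Phi$. We claim that

$$
\Big|\Big(\Phi+\epsilon^2\sum_b\xi_bw_b\Big)-\big(\Phi_\Gamma+\epsilon^2|\Gamma|\big)\Big|\le C\epsilon^{5/2}D .\tag{8}
$$

The hops of a connected balanced monomial can be ordered into one closed walk, of length $\ell$ say. Its spin factor is $\Omega_w=\langle{\bf S}_1|\Pi_2\cdots\Pi_\ell|{\bf S}_1\rangle$, where $\Pi_k$ projects on $|{\bf S}_k\rangle$. It satisfies

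$$
\Big|\Omega_w-\prod_{\rm steps}\xi_b^*\Big|\le\ell\sum_{\rm steps}|\xi_b-\xi_b^*| .\tag{9}
$$

To see this, use $\|\Pi_i-\Pi_j\|=\sqrt{1-\xi_{ij}}$ and distinguish three cases.

- If two steps $b,b'$ lie outside $\Gamma$, then $|\Omega_w|\le\sqrt{\xi_b\xi_{b'}}\le(\xi_b+\xi_{b'})/2$.
- If exactly one step $b$ lies outside $\Gamma$, the triangle inequality gives $1-\xi_b\le\ell\sum_{b'\ne b}(1-\xi_{b'})$. The right side of Eq. (9) is then at least 1.
- If all steps lie in $\Gamma$, write $1-\Omega_w=\sum_{k\ge2}\langle{\bf S}_1|\Pi_2\cdots\Pi_{k-1}(1-\Pi_k)|{\bf S}_1\rangle$. The $k$th term has modulus at most $\|\Pi_{k-1}-\Pi_k\|\,\|\Pi_k-\Pi_1\|$. The sum is at most $(\sum\sqrt{1-\xi_b})^2\le\ell\sum(1-\xi_b)$.

For a walk inside $\Gamma$, every hop at an electron is along its axis. It carries the orbital factor $\sqrt{1-s_i}$ for the lower orbital and $\pm\sqrt{s_i}$ for the upper one. Since $\delta_i$ is diagonal, balance makes the number of upper factors even. The product of the factors at $i$ therefore differs from its value at $s_i=0$ by at most $\ell s_i$.

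Each monomial thus changes by at most $\ell^2\epsilon^\ell$, times its $\delta$ factors, times the part of $D$ on its support. Every monomial in Eq. (8) has more than two hops or at least one factor $\delta=O(\sqrt\epsilon)$. Summing with Eq. (4) proves the claim.

We now minimize $\sum_iW(\delta_i)+\Phi_\Gamma$ over the $\delta_i$ in a fixed small ball around zero, and call the minimum $F(\Gamma)$. By Eq. (4), the gradient of $\Phi_\Gamma$ and the row sums of its Hessian are $O(\epsilon^2)$. The function is therefore strictly convex, and its stationarity equation is a contraction in the maximum norm. The minimizer is unique and of order $\epsilon^2$.

The contraction persists if each bond of $\Gamma$ has its own small complex amplitude. The stationary value is analytic in these amplitudes, additive over connected components, and bounded by $C$ times the number of active bonds. The argument used for Eq. (4) then expands $F$ in connected clusters of $\Gamma$. A coefficient of order $k$ is bounded by $C^k$ and depends only on its own cluster. Odd orders vanish because $\Gamma$ is bipartite, so

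$$
F(\Gamma)=-\epsilon^2|\Gamma|+\epsilon^4F_4+R,\qquad R=\sum_{k\ge6}\epsilon^kR_k .\tag{10}
$$

The graph $\Gamma$ has no loop of four bonds, so $F_4$ involves only single bonds and pairs of adjacent bonds. At $\delta=0$, ordinary perturbation theory gives $1$ for each bond and $2$ for a pair meeting at an electron. A pair meeting at a hole gives $2-4(1-o^2)/(2+U)$. Here $o=|u_a\cdot u_{a'}|$ is 1 for collinear bonds and $1/2$ for perpendicular bonds. The negative term comes from the doubly occupied hole, which has amplitude $2\epsilon^2\sqrt{1-o^2}$ and energy $2+U$.

To leading order, the density matrix changes by $-k_i\epsilon^2u_au_a^T$ at an electron. At a hole it changes by $\epsilon^2\sum u_au_a^T$, summed over its bonds. By Eq. (3), lattice relaxation therefore adds $-1$ for each bond, $-1$ for a pair at an electron, and $-o^2+\gamma(1-o^2)$ for a pair at a hole. The total is

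$$
F_4=\#\{\text{collinear pairs}\}+\kappa\,\#\{\text{perpendicular pairs}\},\qquad
\kappa=1+\frac34(1+\gamma)-\frac3{2+U}.\tag{11}
$$

Note that $\kappa>1/4$, and that $\kappa-1$ has the sign of $U-2/\beta$.

A hole with $k_j=2$ is either *straight* or *bent*. Let ${\cal W}$ be the set of straight holes in case (A), and of bent holes in case (B). Put $\bar\kappa=\min(\kappa,1)$ and $K=\sum_{\rm holes}(k_j-2)^2$. We have $k(k-1)/2=(k-2)^2/2+3k/2-2$ and $\sum_{\rm holes}k_j=|\Gamma|\ge2N_e-D$. At least $N_e-D$ electrons carry a collinear pair. Hence

$$
F_4\ge(1+5\bar\kappa)N_e-2\bar\kappa N+\tfrac12\bar\kappa K+|1-\kappa|\,|{\cal W}|-CD .\tag{12}
$$

Equations (7) and (12) favor chains, and we now examine how chains can fill the lattice. Call a site a *defect* if $k_i\ne2$, or if it lies on a plaquette with an odd number of bonds in $\Gamma$. Let ${\cal B}$ be the set of defects.

Go around an odd plaquette, reversing the sign of the spin at each bond outside $\Gamma$. This leads from ${\bf S}$ to $-{\bf S}$ in four steps. Some step turns by at least $\pi/4$, and on that bond $|\xi_b-\xi_b^*|\ge\sin^2(\pi/8)$. Consequently

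$$
|{\cal B}|\le C(D+K).\tag{13}
$$

Take a bent hole with no defect within distance 3. Choose coordinates so that it is at the origin and its bonds point along $\hat x$ and $\hat y$. Then $\hat x$ is an electron with axis $x$, and $\hat y$ is an electron with axis $y$. The following facts hold, with the statements about $\hat z$ omitted for $d=2$.

(i) *The sites $\pm\hat z$ are bent holes with bonds along $\hat x$ and $\hat y$.* Neither $0$ nor $\hat x$ has a $z$ bond, so plaquette parity copies the bond $(0,\hat x)$ to both adjacent planes. The same holds for $(0,\hat y)$. A site with perpendicular bonds must be a hole.

(ii) *The site $\hat x+\hat y$ is a bent hole with bonds along $\hat x$ and $\hat y$.* It has no bond to the electrons $\hat x$ and $\hat y$. It has no $z$ bond either: that would be the only bond of $\Gamma$ on a plaquette containing the $x$-axis electrons $\hat x$ and $\hat x\pm\hat z$. Only two directions remain.

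(iii) *If the hole $2\hat x$ is bent, its bonds point along $-\hat x$ and $-\hat y$.* By (ii), $2\hat x+\hat y$ is an electron with axis $x$. By (i), the sites $2\hat x\pm\hat z$ are holes. None of these can be joined to $2\hat x$. The analogous statement holds for $2\hat y$.

In case (A), a chain is therefore a planar zigzag wherever it stays away from ${\cal B}\cup{\cal W}$. If both sets are empty, the hole at the origin recurs under the translations $\hat z$, $\hat x+\hat y$ and $2\hat x-2\hat y$. These generate all sites with $x-y\equiv0\pmod 4$. The chains through those sites fill the lattice, and $\Gamma$ is the stacked pattern of Fig. 1.

In case (B), a chain is straight away from ${\cal B}\cup{\cal W}$. If both sets are empty, plaquette parity copies each bond to all its parallel neighbors, and $\Gamma$ is a C pattern.

This local rigidity controls the remainder in Eq. (10). Share each cluster term equally among the electrons in the cluster. Let $\rho_k$ be the share of order $k$ of one electron in the reference pattern, which is CE in case (A) and C in case (B). All its electrons are equivalent by symmetry. Put $\rho=\sum_{k\ge6}\rho_k\epsilon^k=O(\epsilon^6)$.

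An electron farther than $k+3$ from ${\cal B}\cup{\cal W}$ belongs to the same clusters of order $k$ as in the reference pattern. At most $(2k+7)^3(|{\cal B}|+|{\cal W}|)$ electrons are closer. Hence

$$
|R_k-\rho_kN_e|\le C^k\,(|{\cal B}|+|{\cal W}|).\tag{14}
$$

For $\kappa\ne1$ the resulting error, $C\epsilon^6(|{\cal B}|+|{\cal W}|)$, is dominated by the positive terms in Eqs. (7) and (12).

The purely JT model of Ref. [8], with $\beta=\infty$ and $U=0$, has $\kappa=1$ and needs $R_6$ and $R_8$ explicitly. Since chains turn only at holes, a loop of at most eight bonds must be a $2\times2$ square. By (ii), such a square lies near a defect.

Remove the defects and these squares, and close each remaining open path into an abstract ring of more than eight bonds by adding a few sites. A path cluster depends only on the overlaps $o_j$ at its holes. The operation therefore changes $R_6$, $R_8$, $N_e$ and $|{\cal W}|$ by $O(|{\cal B}|)$, and it suffices to treat rings.

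On a ring, let hole $j$ lie between electrons $j$ and $j+1$, and put $q_j=o_j^2$. The normalized sum and difference of its two hopping orbitals give levels $\alpha=(j,\pm)$. These couple to the electron vectors

$$
v_\alpha=\sqrt{m_\alpha/2}\,(|j\rangle\pm|j+1\rangle),\qquad m_\alpha=1\pm o_j .
$$

The leading-order distortion $\delta^{(1)}$ raises every electron level by $2\epsilon^2$ and shifts the hole levels by $\mp2o_j\epsilon^2$. Since $U=0$, the one-particle resolvent expansion gives

$$
\Phi_\Gamma(\delta^{(1)})=\sum_{n\ge1}\frac{(-\epsilon^2)^n}{n}\,
\mathop{\rm Res}_{\omega=0}\ \omega^{-n}\,{\rm Tr}\Big[\sum_\alpha\frac{v_\alpha v_\alpha^T}{1-2\epsilon^2m_\alpha-\omega}\Big]^n .\tag{15}
$$

Define the tridiagonal matrices $M_k=\sum_\alpha m_\alpha^kv_\alpha v_\alpha^T$. For $k=0,1,2,3$, a hole adds $1$, $1+q$, $1+3q$, $1+6q+q^2$ to each of its two diagonal entries. For $k=0,1,2$, its off-diagonal entry is $o$, $2o$, $(3+q)o$.

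The sixth and eighth orders of Eq. (15) are the weighted sums of the following traces. Each value is per hole, with $q=q_j$ and $q'=q_{j+1}$.

| order | trace of | weight | value |
|---|---|---|---|
| 6 | $M_2$ | $-4$ | $2+6q$ |
| 6 | $M_0M_1$ | $6$ | $4+8q$ |
| 6 | $M_0^3$ | $-2$ | $8+12q$ |
| 8 | $M_3$ | $-8$ | $2+12q+2q^2$ |
| 8 | $M_1^2$ | $8$ | $4+16q+2q^2+2qq'$ |
| 8 | $M_0M_2$ | $16$ | $4+18q+2q^2$ |
| 8 | $M_0^2M_1$ | $-20$ | $8+28q+2q^2+2qq'$ |
| 8 | $M_0^4$ | $5$ | $16+48q+2q^2+4qq'$ |

The sixth order cancels, and the eighth order is $\sum_j(2q_j^2-4q_jq_{j+1})$.

The gradient that remains at $\delta^{(1)}$ is the $\epsilon^4$ part of the density matrix. At electron $j$ its coefficient is $(3M_0^2-4M_1)_{jj}=4-q_{j-1}-q_j$. At a hole it is diagonal, with entries $4m_\alpha^2-3v_\alpha^TM_0v_\alpha=m_\alpha^2-3m_\alpha$, whose difference is $-2o_j$. By Eq. (3), further relaxation adds

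$$
-\epsilon^8\sum_j\left[\tfrac12(4-q_{j-1}-q_j)^2+2q_j\right]+O(\epsilon^{10}).
$$

On rings we thus obtain

$$
R_6=0,\qquad R_8=\sum_j\Big[-8+6q_j-4q_j^2+\tfrac52(q_j-q_{j+1})^2\Big].\tag{16}
$$

The first three terms give $-27/4$ for a bent hole and $-6$ for a straight one, and the last term is nonnegative. Using Eq. (14) for $k\ge10$, we conclude that in this model

$$
R\ge\rho N_e-C\epsilon^6|{\cal B}|+\left(\tfrac34\epsilon^8-C\epsilon^{10}\right)|{\cal W}| .\tag{17}
$$

We can now complete the proof. Choose $\mu=\mu_0$, where

$$
\mu_0=-\tfrac12-2(1-g)\epsilon^2+(1+5\bar\kappa)\epsilon^4+\rho .
$$

Combine Eqs. (6)–(8), (10), (12) and (13) with Eq. (14), or with Eq. (17) when $\kappa=1$. All terms proportional to $N_e$ cancel, and for small $\epsilon$ every minimizer obeys

$$
G\ge-2\bar\kappa\epsilon^4N+c\left(\epsilon^2D+\epsilon^4K+\epsilon^8|{\cal W}|\right).\tag{18}
$$

The reference patterns are realized by collinear spins with $\Omega_b=\xi_b^*$. With their optimal distortions they have exactly $G=-2\bar\kappa\epsilon^4N$. Every minimizer therefore has $D=K=|{\cal W}|=0$, and by Eq. (13) it has no defect.

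It follows that $\Gamma$ is a CE pattern in case (A) and a C pattern in case (B). The condition $D=0$ aligns the orbitals exactly with their axes and fixes the spins up to a global rotation. Strict convexity fixes the distortions, and the electronic ground state is nondegenerate. All these minimizers contain $N/2$ electrons, so they are precisely the ground states at half doping. This proves (A) and (B).

Several properties of these states follow directly. The energy per electron, with the constant $-dNJ$ omitted, is

$$
-\tfrac12-2(1-g)\epsilon^2+(1+\bar\kappa)\epsilon^4+O(\epsilon^6).
$$

The site occupations are $1-2\epsilon^2$ and $2\epsilon^2$, up to $O(\epsilon^4)$. Apart from spin rotations, there are 8 CE patterns for $d=2$ and 24 for $d=3$. The state is also incompressible. Indeed $4|N_e-N/2|\le K+D$, so the term $\bar\kappa\epsilon^4K/2$ from Eq. (12) keeps the same minimizers for all $|\mu-\mu_0|\le\bar\kappa\epsilon^4$.

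The window $t^2/4\Delta<J<t^2/2\Delta$ cannot be widened at strong coupling. Chain states have the second-order energy $(2g-2)\epsilon^2$ per electron. For $g>1$ they lose to polarons in a Néel background, for which this energy is zero. For $g<1/2$ they lose to FM planes with checkerboard charges and $x^2-y^2$ orbitals, for which it is $(4g-3)\epsilon^2$.

For comparison, take $\lambda=2$ in the units of Ref. [8], where our $t$ equals $4/3$. The window then extrapolates to $0.11<J<0.22$, close to the range $0.1\lesssim J\lesssim0.2$ reported there. We do not claim that this coupling is covered by the proof.

The mechanism differs from that of Ref. [4] in one respect. A CO state that is symmetric under inversion through a site has equal bond energies on opposite bonds, so charge order alone does not make the exchange alternate. Here the orbitals select the FM bonds at second order, and the chains bend at fourth or eighth order. The checkerboard and its stacking then follow from (i)–(iii), without intersite repulsion.

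The result has definite limits. We have not evaluated $\epsilon_0$, and the line $U=2\Delta/\beta$ at finite $\beta$ is left open. Finite temperature, including the sound velocity anomaly studied in Ref. [4], is not treated. Finally, (B) establishes at strong JT coupling the kind of instability that Shen [13] found without phonons. If $U$ exceeds the threshold in a strongly coupled material, its CE order must rely on effects absent from Eq. (1), such as cooperative distortions [16].

In conclusion, we have proved that the full CE structure is the only ground state of the half-doped two-orbital DE model at strong coupling, for $t^2/4\Delta<J<t^2/2\Delta$ and $U<2\Delta/\beta$. The same holds for the purely JT model, where the CE state lies below the C state by $\tfrac34t^8/\Delta^7$ per electron to leading order. For $U>2\Delta/\beta$ the ground states are the straight C-type chains.

---

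[1] S. Jin *et al.*, Science **264**, 413 (1994).

[2] E. O. Wollan and W. C. Koehler, Phys. Rev. **100**, 545 (1955).

[3] J. B. Goodenough, Phys. Rev. **100**, 564 (1955).

[4] J. D. Lee and B. I. Min, *Charge ordering in doped manganese oxides: lattice dynamics and magnetic structure*, arXiv preprint (April 1997).

[5] I. V. Solovyev and K. Terakura, Phys. Rev. Lett. **83**, 2825 (1999).

[6] J. van den Brink, G. Khaliullin and D. Khomskii, Phys. Rev. Lett. **83**, 5118 (1999).

[7] T. Hotta, Y. Takada, H. Koizumi and E. Dagotto, Phys. Rev. Lett. **84**, 2477 (2000).

[8] S. Yunoki, T. Hotta and E. Dagotto, Phys. Rev. Lett. **84**, 3714 (2000); cond-mat/9909254.

[9] T. Hotta, A. L. Malvezzi and E. Dagotto, Phys. Rev. B **62**, 9432 (2000); cond-mat/0003056.

[10] H. Aliaga *et al.*, cond-mat/0303513.

[11] O. Cépas, H. R. Krishnamurthy and T. V. Ramakrishnan, cond-mat/0601469. This work optimizes over periodic states and also discusses strong JT coupling.

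[12] T. Mutou and H. Kontani, cond-mat/9904440.

[13] S.-Q. Shen, cond-mat/0104353; see also the reply by the authors of Ref. [6], cond-mat/0104542.

[14] C. Gruber, N. Macris, A. Messager and D. Ueltschi, cond-mat/9511092; K. Haller and T. Kennedy, cond-mat/0004104; J. L. Lebowitz and N. Macris, J. Stat. Phys. **76**, 91 (1994).

[15] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, cond-mat/0104199. The creation operator form and the gap argument follow D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004), and S. Bravyi, D. DiVincenzo and D. Loss, arXiv:0707.1894.

[16] J. Bała, P. Horsch and F. Mack, cond-mat/0306532.
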